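# The spectral shift function of a magnetic obstacle near the Landau levels: bounded and vanishing remainders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spectral shift function of the three-dimensional Laplacian with constant magnetic field, perturbed by a Dirichlet or Neumann condition on the boundary of a smooth bounded domain. At distance $\lambda$ from a Landau level, Bruneau and Raikov found three asymptotic terms, with remainder $o(|\ln\lambda|/(\ln|\ln\lambda|)^2)$. We find the whole divergent part, with the optimal remainder $O(1)$. For field strengths outside a discrete set we then reduce the remainder to $o(1)$. At this precision the spectral shift function is a staircase, whose steps are located by the norms of the orthogonal polynomials of the obstacle. For strictly convex obstacles we obtain the steps, and the individual Neumann eigenvalues, in closed form up to a factor $1+o(1)$.

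**Mathematics Subject Classification:** 35P20, 81Q10, 30C10.

**Keywords:** spectral shift function, Landau levels, obstacles, logarithmic capacity, orthogonal polynomials.

## 1. Introduction

For $b>0$ put
$$A(x)=\tfrac b2(-x_2,x_1,0),\qquad \nabla_A=\nabla-iA,\qquad \Delta_A=\nabla_A\cdot\nabla_A ,$$
so that the magnetic field is $B=(0,0,b)$. We write $z=x_1+ix_2$ and $\beta=b/2$. The self-adjoint operator $H_0=-\Delta_A$ in $L^2(\mathbb R^3)$ decomposes as
$$H_0=\sum_{j\ge0}p_j\otimes(\Lambda_j-\partial_3^2),\qquad \Lambda_j=b(2j+1). \tag{1.1}$$
Here $p_j$ is the eigenprojection of the planar Landau Hamiltonian at the Landau level $\Lambda_j$. It has a smooth kernel $p_j(z,z')$.

Let $\Omega\subset\mathbb R^3$ be a bounded connected open set with $C^\infty$ boundary $\Gamma$ and outer unit normal $\nu$. Denote by $H_+$ the direct sum of the Dirichlet realizations of $-\Delta_A$ in $\Omega$ and in $\mathbb R^3\setminus\overline\Omega$. Define $H_-$ in the same way with the Neumann condition $\nu\cdot\nabla_Au=0$.

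Bruneau and Raikov [BR] described the leading singularities of the spectral shift functions $\xi_\pm(E)=\xi(E;H_\pm,H_0)$ at each Landau level $\Lambda_q$. Our purpose is to determine these singularities completely, first modulo bounded terms and then modulo vanishing terms.

Section 2 represents $\xi_\pm$ by operators on $\Gamma$. Section 3 states the results and relates them to earlier work. The propositions of Section 2 are proved in Section 4, and the two main theorems in Section 5. The Appendix treats a fundamental solution and the closed formula for the steps.

## 2. The spectral shift function

For a compact self-adjoint $T$ and $s>0$, let $n_+(s;T)$ be the number of eigenvalues of $T$ larger than $s$, and let $n_*(s;T)=n_+(s;T)+n_+(s;-T)$. For bounded $T$ put
$$T_t=\operatorname{Re}T+t\operatorname{Im}T,\qquad d\mathsf m(t)=\frac{dt}{\pi(1+t^2)},\quad t\in\mathbb R .$$
Singular values $s_k(T)$ are numbered from $k=0$. The notation $a_n\sim a_n'$ means $a_n/a'_n\to1$.

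We use the following facts from [BR, Section 2, Propositions 2.1–2.3], which build on Pushnitski's representation [Pu]. The operators $H_\pm$ are positive and invertible, and $V_\pm=\pm(H_0^{-1}-H_\pm^{-1})$ are non-negative and compact. If $E>0$ is not a Landau level, then
$$T^\pm(\zeta)=V_\pm^{1/2}(H_0^{-1}-\zeta^{-1})^{-1}V_\pm^{1/2}$$
has a norm limit $T^\pm(E)$ as $\zeta\to E+i0$. The spectral shift function, normalized to vanish for $E<0$, satisfies
$$\pm\xi_\pm(E)=\int n_+(1;\pm T^\pm(E)_t)\,d\mathsf m(t) \tag{2.1}$$
almost everywhere. As in [BR], we take (2.1) as its pointwise definition. (That paper uses $E-i0$, which only changes $t$ into $-t$.)

Fix $q\in\mathbb Z_+=\{0,1,\dots\}$ and a sign, which we often drop from the notation. Put
$$\gamma_+u=u|_\Gamma,\qquad \gamma_-u=\nu\cdot\nabla_Au|_\Gamma,\qquad Y_\pm=H^{\pm1/2}(\Gamma).$$
Since $H_-$ is positive and invertible, each $y\in Y$ determines a unique solution $u^y$ of $\Delta_Au=0$ in $\mathbb R^3\setminus\Gamma$ with $u,\nabla_Au\in L^2$ and $\gamma u=y$ from both sides. We give $Y$ the equivalent Hilbert norm
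$$\|y\|^2=\int_{\mathbb R^3\setminus\Gamma}|\nabla_Au^y|^2\,dx .$$

Let $\mathcal F$ be the Fock space of entire functions in $L^2(\mathbb C,e^{-\beta|z|^2}dx_1dx_2)$. It has the orthonormal basis $e_k=(\beta^{k+1}/\pi k!)^{1/2}z^k$. The map
$$\mathcal LF=(\beta^qq!)^{-1/2}e^{-\beta|z|^2/2}(\partial_z-\beta\bar z)^qF$$
is unitary from $\mathcal F$ onto $\operatorname{Ran}p_q$; see [FP].

We regard functions of $z$ as functions on $\mathbb R^3$. Let $\mathcal X$ be the closure in $H^{q+1}(\Omega)$ of the polynomials in $z$. Fix a point of $\Omega$, with horizontal coordinate $z_0$, and put
$$\|F\|_{\mathcal X}^2=\sum_{j=0}^q|F^{(j)}(z_0)|^2+\frac4{\beta^qq!}\int_\Omega|F^{(q+1)}|^2e^{-\beta|z|^2}dx. \tag{2.2}$$
This norm is equivalent to the Sobolev norm, because $\Omega$ is connected and $H^{q+1}(\Omega)$ embeds compactly in $H^q(\Omega)$.

For $F\in\mathcal X$, the function $f=\mathcal LF\in H^1(\Omega)$ solves $-\Delta_Af=\Lambda_qf$. The Neumann trace of such a solution is defined by
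$$\langle\gamma_-f,v|_\Gamma\rangle_\Gamma=\int_\Omega(\nabla_Af\cdot\overline{\nabla_Av}-\Lambda_qf\bar v)\,dx,\qquad v\in H^1(\Omega), \tag{2.3}$$
where $\langle\cdot,\cdot\rangle_\Gamma$ extends the scalar product of $L^2(\Gamma)$. Let $\iota:\mathcal F\to\mathcal X$ be the restriction map, and set
$$J=\gamma\mathcal L:\mathcal X\to Y,\qquad M=(J\iota)(J\iota)^* .$$

We write $E=\Lambda_q-\kappa^2$. The energies $\Lambda_q-\lambda$ and $\Lambda_q+\lambda$, with $\lambda>0$, correspond to the *two rays* $\kappa=\sqrt\lambda$ and $\kappa=-i\sqrt\lambda$.

**Proposition 2.1.** *There is a family $R(\kappa)$ of compact operators in $Y$, holomorphic near $0$, such that for small $\kappa$ on the two rays*
$$\pm\xi_\pm(\Lambda_q-\kappa^2)=\int n_+\Big(1;\mp\Big(\frac M{2\kappa}+R(\kappa)\Big)_t\Big)\,d\mathsf m(t). \tag{2.4}$$
*Along both rays, $\operatorname{Im}R(\kappa)\to\operatorname{Im}R(0)$ in the trace class.*

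**Proposition 2.2.** *The operator $J^*J-I$ is compact in $\mathcal X$.*

Let $Q$ be the orthogonal projection onto $\operatorname{Ker}M$. We call $b$ *regular*, for the given $\Omega$, $q$ and sign, if $J$ is injective and $I\pm QR(0)Q$ is invertible.

**Proposition 2.3.** *For the sign $+$ and $q=0$, every $b$ is regular. For either sign and any $q$, if $\Gamma$ is connected, then each bounded interval $(0,b_0)$ contains only finitely many non-regular values.*

These propositions are proved in Subsections 4.1–4.3.

## 3. Main results

Let $K\subset\mathbb C$ be the projection of $\overline\Omega$ along $B$. Denote by $c$ its logarithmic capacity and by $\omega$ its equilibrium measure, and put
$$\rho=bc^2/2 .$$
By [BR, Subsection 5.5], $c$ is also the capacity of the projection of $\Omega$. Magnetic translations show that moving $\Omega$ horizontally does not change $\xi_\pm$. We therefore choose the origin so that
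$$\int z\,d\omega(z)=0. \tag{3.1}$$

Let $W$ be the Lambert function, $W(s)e^{W(s)}=s$. For $0<\lambda<1$ put
$$N(\lambda)=\frac{|\ln\lambda|}{2\,W\big(|\ln\lambda|/(ebc^2)\big)} .$$
Equivalently, $N(\lambda)$ is the solution $N>e\rho$ of $(e\rho/N)^N=\sqrt\lambda$.

**Theorem 3.1.** *For every bounded domain $\Omega$ with $C^\infty$ boundary, every $b>0$ and every $q\in\mathbb Z_+$, as $\lambda\downarrow0$,*
$$\xi_+(\Lambda_q-\lambda)=O(1),\qquad \xi_-(\Lambda_q-\lambda)=-N(\lambda)+O(1),\qquad \xi_\pm(\Lambda_q+\lambda)=\pm\tfrac12N(\lambda)+O(1).$$

To describe the bounded terms, let $P_n$ be the monic polynomial of degree $n$ that attains
$$m_n=\min_{P=z^n+\cdots}\int_\Omega|P(z)|^2e^{-\beta|z|^2}dx .$$
Define
$$\sigma_n=\frac{2\,(n+q+1)!}{\pi\,q!\,(n!)^2}\,\beta^{n+2}m_n ,\qquad n\in\mathbb Z_+, \tag{3.2}$$
$$\mathcal N(s)=\#\{n:\sigma_n>s\},\qquad \mathcal A(s)=\frac1\pi\sum_{n\ge0}\arctan\frac{\sigma_n}s .$$

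**Theorem 3.2.** (i) *Let $b$ be regular for the sign under consideration, and put*
$$\theta_\pm=\int n_+(1;\mp QR(0)_tQ)\,d\mathsf m(t).$$
*Then, as $\lambda\downarrow0$,*
$$\pm\xi_\pm(\Lambda_q+\lambda)=\mathcal A(\sqrt\lambda)+\frac{q+1}2+\theta_\pm+o(1), \tag{3.3}$$
$$\xi_+(\Lambda_q-\lambda)=\theta_++o(1), \tag{3.4}$$
*and, for each $\eta\in(0,1)$,*
$$\mathcal N((1+\eta)\sqrt\lambda)+o(1)\le-\xi_-(\Lambda_q-\lambda)-(q+1)-\theta_-\le\mathcal N((1-\eta)\sqrt\lambda)+o(1). \tag{3.5}$$
*For $q=0$ we have $\theta_+=0$ and $\theta_-\in\mathbb Z_+$.*

(ii) *If $\Omega$ is invariant under rotations about the $x_3$-axis, then (3.3)–(3.5) hold for every $b>0$, each with its own real constant in place of $\theta_\pm$.*

Let $\ell(z)$ be the length of $\{x_3:(z,x_3)\in\Omega\}$, and write $\alpha!=\int_0^\infty t^\alpha e^{-t}dt$.

**Proposition 3.3.** *Let $K$ be bounded by a $C^\infty$ Jordan curve. Suppose there are $\alpha\ge0$ and a continuous $h>0$ on $\partial K$ such that $\ell(z)\operatorname{dist}(z,\partial K)^{-\alpha}\to h(z')$ whenever $z\to z'\in\partial K$ from inside. Then*
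$$\sigma_n\sim\frac{b\,\alpha!}{q!}\Big(\frac c2\Big)^\alpha\exp\Big(\int(\ln h-\beta|z|^2)\,d\omega\Big)\,n^{q-\alpha}\,\frac{\rho^{n+1}}{n!}. \tag{3.6}$$

**Corollary 3.4.** *Let $\Omega$ be convex with positive Gauss curvature. For $z\in\partial K$, let $r_B(z)$ be the radius of normal curvature of $\Gamma$ in the direction $B$ at the point over $z$. Put*
$$\mathfrak g=\exp\int(\ln r_B-b|z|^2)\,d\omega .$$
*Then*
$$\sigma_n\sim\frac{b\sqrt{\pi c\,\mathfrak g}}{q!}\,n^{q-1/2}\,\frac{\rho^{n+1}}{n!}. \tag{3.7}$$
*Let $E_0\le E_1\le\cdots$ be the eigenvalues of $H_-$ below $b$. For all $b$ outside a discrete set there is an integer $k_0$ such that*
$$b-E_{k+k_0}\sim\pi b^2c\,\mathfrak g\;\frac{k\,\rho^{2k}}{(k!)^2}. \tag{3.8}$$
*If $\Omega$ is also invariant under rotations about the $x_3$-axis, no $b$ is excluded.*

For a ball of radius $r$, for example, $c\,\mathfrak g=r^2e^{-br^2}$ and $\rho=br^2/2$.

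*Remarks.* (i) Put $L=|\ln\lambda|$ and $u=\ln\ln L+1+\ln(bc^2)$. The expansion of $W$ at infinity gives
$$N(\lambda)=\frac L{2\ln L}\Big(1+\frac u{\ln L}+\frac{u^2-u}{\ln^2L}+O\Big(\frac{u^3}{\ln^3L}\Big)\Big).$$
Theorem 3.1 of [BR] contains the part $1+u/\ln L$ of this bracket, with remainder $o(L/\ln^2L)$, as well as the bound $\xi_+(\Lambda_q-\lambda)=O(1)$. Our Theorem 3.1 gives all further terms. It shows that the entire divergent part depends on the obstacle only through $c$.

(ii) The remainder $O(1)$ is optimal. For $q=0$, the function $\xi_-(b-\lambda)$ is integer-valued and unbounded, so no continuous function approximates it within $o(1)$. Above the threshold, let $\sqrt\lambda$ decrease from $r\sigma_n$ to $\sigma_n/r$, with $r$ large and fixed. The right side of (3.3) then grows by nearly $1/2$, whereas $N(\lambda)$ changes by $o(1)$.

(iii) We shall see that $\sigma_{n+1}/\sigma_n=O(1/n)$. Thus, for regular $b$ and $\lambda_n=\sigma_n\sigma_{n+1}$, we obtain a Levinson-type formula with no unknown constant:
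$$\xi_\pm(\Lambda_q+\lambda_n)-\xi_\pm(\Lambda_q-\lambda_n)=\frac{n+q+2}2+o(1).$$

(iv) Connectedness of $\Gamma$ in Proposition 2.3 can always be arranged by filling the cavities of $\Omega$. This changes $\xi_\pm$ by a difference of eigenvalue counting functions of bounded domains, which is constant near $\Lambda_q$ on each side.

(v) We do not know whether the conclusion of Theorem 3.2(ii) holds at the non-regular values of $b$ for obstacles without rotational symmetry. At those values we prove only Theorem 3.1.

We now place these results in the literature. The threshold singularities for electric potentials were found by Fernández and Raikov [FR]. The logarithmic capacity entered the subject with Filonov and Pushnitski [FP]. Adapting a method of Parfenov, they showed that Toeplitz eigenvalues and suitably normalized extremal norms of polynomials agree up to a factor $e^{o(n)}$. This precision underlies [BR], the planar obstacle results [PR, GKP], and the recent work on Dirac operators [BBM]. Proposition 5.5 below is a relation of the same kind with the factor $1+o(1)$. For embeddings of classes of analytic functions on bounded domains, strong asymptotics of singular numbers go back to Parfenov [Pa].

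The connection between $V_\pm$ and Dirichlet-to-Neumann maps was used by Bruneau and Sambou [BS] to count resonances. An invertibility hypothesis similar to our regularity condition appears in [BBR]. Proposition 3.3 rests on Szegő-type asymptotics of a classical kind (see Suetin [Su]), and we prove the version needed here.

## 4. Proofs of the auxiliary results

### 4.1. Proof of Proposition 2.1

The operator $Z=\gamma H_0^{-1}:L^2(\mathbb R^3)\to Y$ has dense range, and
$$H_0^{-1}g-H_\pm^{-1}g=u^{Zg}.$$
The form domains of $H_0$ and $H_\pm$ are nested. The solution in the smaller one is the orthogonal projection, for the energy norm, of the solution in the larger one. Pythagoras' theorem gives $\langle V_\pm g,g\rangle=\|Zg\|^2$. Hence $Z$ is compact and
$$V_\pm=Z^*Z,\qquad Z^*y=\pm u^y. \tag{4.1}$$

Define the isomorphism $\mathcal D:Y_\pm\to Y_\mp$ by $\|y\|^2=\langle\mathcal Dy,y\rangle_\Gamma$. Let $\gamma'$ be the adjoint of $\gamma$ for the $L^2$ pairings, so that $Z^*=H_0^{-1}\gamma'\mathcal D$. By the polar decomposition of $Z$, the operator $T^\pm(\zeta)$ is unitarily equivalent, up to a zero summand, to $-X(\zeta)$, where
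$$X(\zeta)=Z\,\zeta H_0(H_0-\zeta)^{-1}Z^*=\gamma\big[(H_0-\zeta)^{-1}-H_0^{-1}\big]\gamma'\mathcal D. \tag{4.2}$$

Take $\zeta=\Lambda_q-\kappa^2$ with $\kappa$ small in the open fourth quadrant, and split (4.2) according to (1.1). By the first expression in (4.2), the sum over $j>q$ is compact, holomorphic near $\kappa=0$, and self-adjoint for real $\zeta$.

For $j\le q$, the operator in brackets has kernel $p_j(z,z')g_j(x_3-x_3')$, where
$$g_j(s)=\frac{e^{-\kappa_j|s|}}{2\kappa_j}-\frac{e^{-\sqrt{\Lambda_j}|s|}}{2\sqrt{\Lambda_j}},\qquad \kappa_q=\kappa,\qquad \kappa_j=-i\sqrt{\Lambda_q-\Lambda_j-\kappa^2}\quad(j<q).$$
The terms linear in $|s|$ cancel. So $g_j$ for $j<q$, and $g_q-1/(2\kappa)$, are holomorphic near $\kappa=0$ with values in $C^2_{\rm loc}(\mathbb R)$.

A $C^2$ kernel $\mathcal K$ gives bounded operators $\gamma_+\mathcal K\gamma_+':H^{-1}(\Gamma)\to H^1(\Gamma)$ and $\gamma_-\mathcal K\gamma_-':L^2(\Gamma)\to L^2(\Gamma)$. Thus $\gamma\mathcal K\gamma'\mathcal D$ is compact in $Y$ and depends continuously on $\mathcal K$. The kernel $p_q(z,z')=\sum_k\mathcal Le_k(z)\overline{\mathcal Le_k(z')}$ gives $M$. Therefore $X=M/(2\kappa)+R(\kappa)$ with $R$ holomorphic, and (2.1) becomes (2.4).

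On the two rays, $\operatorname{Im}R(\kappa)$ comes from the kernels
$$p_j\,\frac{\cos(|\kappa_j|s)}{2|\kappa_j|}\quad(j<q),\qquad\text{and, on the second ray only,}\qquad p_q\,\frac{\cos(|\kappa|s)-1}{2|\kappa|}.$$
These converge in $C^\infty_{\rm loc}$ as $\kappa\to0$, which gives convergence in the trace class. ∎

### 4.2. Proof of Proposition 2.2

Let $D_{\rm in},D_{\rm ex}:H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ be the positive Dirichlet-to-Neumann isomorphisms for $\Delta_A$ on the two sides of $\Gamma$. Then $\mathcal D=D_{\rm in}^{\pm1}+D_{\rm ex}^{\pm1}$.

Both maps are pseudodifferential operators of order one whose principal symbol is the length of the covector. This standard fact is local near $\Gamma$ and unaffected by lower-order terms; see [Ta, Chapter 7] and [BS]. Hence $D_{\rm in}^{\pm1}-D_{\rm ex}^{\pm1}:Y_\pm\to Y_\mp$ is compact. In other words, $\|y\|^2$ equals $2\int_\Omega|\nabla_Au^y|^2$ modulo a compact form.

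Let $f=\mathcal LF$. In $\Omega$ we have $u^{\gamma f}=f-\Lambda_qH_\pm^{-1}(\mathbf 1_\Omega f)$, and the last term is compact as a map of $f$ in $H^1(\Omega)$. Also, $F\mapsto F^{(j)}$ is compact from $\mathcal X$ to $L^2(\Omega)$ for $j\le q$. So, modulo compact forms on $\mathcal X$,
$$\|JF\|^2\equiv2\int_\Omega|\nabla f|^2dx\equiv\frac2{\beta^qq!}\int_\Omega|\nabla F^{(q)}|^2e^{-\beta|z|^2}dx\equiv\|F\|^2_{\mathcal X}.$$
The last step uses $|\nabla F^{(q)}|^2=2|F^{(q+1)}|^2$. ∎

### 4.3. Proof of Proposition 2.3

The map $\mathcal L$ is injective on $\mathcal X$, since $\partial_{\bar z}^q(\partial_z-\beta\bar z)^qF=q!(-\beta)^qF$.

Consider first the sign $+$ and $q=0$. If $JF=0$, then $\mathcal LF\in H^1_0(\Omega)$ and $\partial_3\mathcal LF=0$, so $F=0$. By (4.2), $X(E)\ge0$ for $0<E<b$. Hence $QR(\kappa)Q=QXQ\ge0$ for small $\kappa>0$. Thus $QR(0)Q\ge0$, so $b$ is regular and $\theta_+=0$.

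For the second assertion we use analyticity in $b$.

*Step 1: a boundary integral operator.* By Subsection 4.1, the Schwartz kernel of $(H_0-\Lambda_q+\kappa^2)^{-1}$ minus $p_q(z,z')/(2\kappa)$ has a limit as $\kappa\to0$ in the fourth quadrant. The corresponding operator $\mathcal G$ satisfies $(-\Delta_A-\Lambda_q)\mathcal G=I$. By (4.1) and (4.2),
$$S_b:=(I\pm R(0))\mathcal D^{-1}=\pm\gamma\,\mathcal G\gamma':Y_\mp\to Y_\pm ,$$
where the trace is taken from inside $\Omega$.

Invariance under magnetic translations and rotations, together with scaling, shows that $\mathcal G$ has the kernel
$$e^{iA(x')\cdot x}\,\sqrt b\;g\big(\sqrt b\,(x-x')\big).$$
Here $g$ is independent of $b$ and invariant under rotations about the $x_3$-axis. It therefore solves
$$\big(-\Delta+\tfrac14|z|^2-(2q+1)\big)g=\delta. \tag{4.3}$$
By Lemma A.1, the kernel of $\mathcal G$ has the form
$$\frac{a_1(x,x',\sqrt b)}{4\pi|x-x'|}+a_2(x,x',\sqrt b),$$
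where $a_1,a_2$ are real-analytic on $\mathbb R^7$, and $a_1=1$, $a_2=0$ at $b=0$.

The Newtonian single and double layer potentials are bounded from $H^{-1/2}(\Gamma)$ and $H^{1/2}(\Gamma)$, respectively, to $H^1(\Omega)$ [Mc, Chapter 6]. Multiplying their kernels by a smooth function preserves this property, with a bound by a local $C^m$ norm of that function for some fixed $m$. To see this, cut the function off and expand it in a Fourier series in $(x,x')$.

It follows that $\varphi\mapsto(\mathcal G\gamma'\varphi)|_\Omega$ is real-analytic in $\sqrt b\in[0,\infty)$, as an operator from $Y_\mp$ to $H^1(\Omega)$. By the trace theorem and (2.3), so is $S_b$. Likewise $J$ is real-analytic in $b>0$. In these statements and in Steps 2 and 3, analyticity refers to the fixed Sobolev norms.

*Step 2: a Fredholm family.* Let $J':Y_\mp\to\mathcal X$ be the adjoint of $J$ for the pairing on $\Gamma$ and the Sobolev scalar product of $\mathcal X$. Put
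$$\mathbf S_b=\begin{pmatrix}S_b&J\\J'&0\end{pmatrix}:Y_\mp\oplus\mathcal X\to Y_\pm\oplus\mathcal X,\qquad b>0 .$$
Replacing $S_b$ by $\mathcal D^{-1}$ is a compact change. After it, the Schur complement $-J'\mathcal DJ$ is self-adjoint and Fredholm by Proposition 2.2. So $\mathbf S_b$ is an analytic Fredholm family of index zero.

If $\mathbf S_b$ is injective, then $b$ is regular. Indeed, $J$ is then injective. Also $\operatorname{Ran}J$ is closed and $\operatorname{Ran}\iota$ is dense, so $\operatorname{Ran}J=(\operatorname{Ker}M)^\perp$. If $(I\pm QR(0)Q)y=0$, then $y\in\operatorname{Ker}M$, and $\varphi=\mathcal Dy$ satisfies $J'\varphi=0$ and $S_b\varphi\in\operatorname{Ran}J$. This forces $y=0$.

By the analytic Fredholm theorem, it remains to prove that $\mathbf S_b$ is injective for all small $b>0$.

*Step 3: weak fields.* Suppose $\mathbf S_b(\varphi,F)=0$. Then $\varphi$ annihilates $\operatorname{Ran}J$, and so $\langle S_b\varphi,\varphi\rangle_\Gamma=0$.

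For the sign $+$, $S_0$ is the Newtonian single layer operator, which is coercive on $H^{-1/2}(\Gamma)$ [Mc, Chapter 8]. Hence $\varphi=0$ for small $b$.

For the sign $-$, $S_0$ is the hypersingular operator. It is non-negative and Fredholm, and its kernel consists of the constants because $\Gamma$ is connected [Mc, Chapter 8]. With $L_q$ the Laguerre polynomial, $\mathcal Lz^q$ is a multiple of
$$f_b=L_q(\beta|z|^2)e^{-\beta|z|^2/2}=1-\tfrac14(2q+1)b|z|^2+O(b^2).$$
Thus $y_b=b^{-1}\gamma_-f_b\in\operatorname{Ran}J$ has a limit $y_0$, and the divergence theorem gives $\int_\Gamma y_0=-(2q+1)|\Omega|\ne0$. The form
$$\operatorname{Re}\langle S_b\varphi,\varphi\rangle_\Gamma+|\langle y_b,\varphi\rangle_\Gamma|^2$$
is therefore coercive at $b=0$, and hence for small $b$. Again $\varphi=0$.

In both cases $JF=0$. So $\mathcal LF$ is either zero or an eigenfunction in $\Omega$ with eigenvalue $b(2q+1)$. The second possibility is excluded for small $b$. The lowest Neumann eigenvalue in $\Omega$ is $O(b^2)$, as the test function $1$ shows, while all the other Neumann eigenvalues and all the Dirichlet eigenvalues stay away from zero. Hence $F=0$. ∎

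## 5. Proofs of Theorems 3.1 and 3.2

### 5.1. Two lemmas on compact operators

**Lemma 5.1.** *Let $M\ge0$ and $C=C^*$ be compact, and let $Q$ be the orthogonal projection onto $\operatorname{Ker}M$. For each $\varepsilon>0$ there is $L>0$ such that*
$$-\varepsilon I-LM\le C-QCQ\le\varepsilon I+LM .$$

*Proof.* The projections $Q_\delta=\mathbf 1_{(\delta,\infty)}(M)$ tend strongly to $I-Q$. So, for small $\delta$, the operator $C-QCQ=(I-Q)C+QC(I-Q)$ is within $\varepsilon/2$ of $Q_\delta C+QCQ_\delta$ in norm. The quadratic form of the latter is bounded in modulus by
$$2\|C\|\,\|y\|\,\|Q_\delta y\|\le\frac\varepsilon2\|y\|^2+\frac{2\|C\|^2}{\varepsilon\delta}\langle My,y\rangle .\qquad∎$$

The next lemma is a form of M. G. Krein's theorem on weak perturbations [GK, Chapter V].

**Lemma 5.2.** *Let $T$ be compact of infinite rank. Let $G$ be bounded and injective, with $G^*G-I$ compact. Then $s_k(GT)\sim s_k(T)$.*

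*Proof.* After restricting $G$ to $\overline{\operatorname{Ran}T}$, we may assume that $TT^*$ is injective. Write $(G^*G)^{-1}=I+C$ with $C$ compact. The number of $k$ with $s_k(GT)^2>s$ is the maximal dimension of a subspace on which $TT^*-s(I+C)$ is positive definite. Apply Lemma 5.1 to $TT^*$, for which $Q=0$. For small $s$, that number lies between $n_+((1+2\varepsilon)s;TT^*)$ and $n_+((1-2\varepsilon)s;TT^*)$. Since $\varepsilon$ is arbitrary, the claim follows. ∎

### 5.2. Reduction to the effective Hamiltonian $M$

For $r>0$ put
$$\Xi(r,\kappa)=\int n_+\big(r;\mp(M/2\kappa)_t\big)\,d\mathsf m(t).$$
Let $\mu_0\ge\mu_1\ge\cdots$ be the positive eigenvalues of $M$. Direct integration gives
$$\Xi(r,-i\sqrt\lambda)=\frac1\pi\sum_k\arctan\frac{\mu_k}{2r\sqrt\lambda},\qquad 
\Xi(r,\sqrt\lambda)=\begin{cases}0&\text{for the sign }+,\\ n_+(2r\sqrt\lambda;M)&\text{for the sign }-.\end{cases} \tag{5.1}$$

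**Proposition 5.3.** *Let $\eta\in(0,1)$. As $\kappa\to0$ along either ray,*
$$\Xi(1+\eta,\kappa)+O(1)\le\pm\xi_\pm(\Lambda_q-\kappa^2)\le\Xi(1-\eta,\kappa)+O(1).$$
*If $I\pm QR(0)Q$ is invertible, both terms $O(1)$ can be replaced by $\theta_\pm+o(1)$.*

The first assertion corresponds to [BR, Proposition 5.1].

*Proof.* Write $C(\kappa)=\mp R(\kappa)_t$ and $sM=\mp(M/2\kappa)_t$. Then $s$ is real, and $|s|\to\infty$ for every fixed $t\neq0$. Put
$$d_1=n_+(1;C(\kappa)+sM)-n_+(1-\eta;sM),\qquad d_2=n_+(1+\eta;sM)-n_+(1;C(\kappa)+sM).$$
By the Weyl inequalities, both are at most $n_*(\eta;R(\kappa)_t)$. For small $\kappa$, this is at most
$$n_*(\tfrac\eta4;\operatorname{Re}R(0))+n_*(\tfrac\eta4;t\operatorname{Im}R(0))+n_*\big(\tfrac\eta4;t\operatorname{Im}(R(\kappa)-R(0))\big). \tag{5.2}$$
For self-adjoint $T$ of trace class, $\int n_*(r;tT)\,d\mathsf m\le2\|T\|_1/(\pi r)$. So the first two terms of (5.2) form a fixed integrable function, and the integral of the third tends to zero. This proves the first assertion. It also gives, by Fatou's lemma,
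$$\limsup_{\kappa\to0}\int d_i\,d\mathsf m\le\int\limsup_{\kappa\to0}d_i\,d\mathsf m,\qquad i=1,2. \tag{5.3}$$

Now assume the invertibility. The analytic family $t\mapsto I\pm QR(0)_tQ$ is invertible at $t=i$, and hence outside a discrete set. Fix a real $t\ne0$ outside that set. Choose $\varepsilon<\eta/2$ so that $QC(0)Q$ has no spectrum in $[1-2\varepsilon,1+2\varepsilon]$. For small $\kappa$, Lemma 5.1 gives
$$QC(0)Q+(s-L)M-2\varepsilon\le C(\kappa)+sM\le QC(0)Q+(s+L)M+2\varepsilon .$$
The operators $QC(0)Q$ and $M$ act in orthogonal subspaces. Since $|s|\to\infty$, it follows that eventually
$$d_1\le n_+(1;QC(0)Q),\qquad d_2\le-n_+(1;QC(0)Q).$$
Inserting these bounds in (5.3) finishes the proof. ∎

### 5.3. The extremal polynomials

Let $\Phi(z)=z/c+O(1)$ map the unbounded component of $\mathbb C\setminus K$ conformally onto $\{|w|>1\}$. Put $\Psi=\Phi^{-1}$ and $R_0=\max_K|z|$. Since $\ln|\Phi|$ is the Green function with pole at infinity,
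$$\log\frac{c\,\Phi(z)}z=\int\log\Big(1-\frac{z'}z\Big)d\omega(z'),\qquad |z|>R_0. \tag{5.4}$$
No regularity of $\partial K$ is assumed in this subsection.

**Lemma 5.4.** *For $n\ge2$,*
$$C^{-1}n^{-5/2}\le m_nc^{-2n}\le Cn^{-1},\qquad m_{n+1}\le R_0^2m_n, \tag{5.5}$$
$$\max_K|P_n|\le Cn\,c^n,\qquad \max_K|P_n'|\le Cn^2c^n. \tag{5.6}$$
*The zeros $z_{n,i}$ of $P_n$ satisfy $|z_{n,i}|\le R_0$, and for each fixed $j\ge1$*
$$\sum_iz_{n,i}^j=n\int z^jd\omega+O(\ln n). \tag{5.7}$$

*Proof.* Let $\mathsf F$ be the Faber polynomial of degree $n+1$, so that $\mathsf F(\Psi(w))=w^{n+1}+\sum_{j\ge1}b_jw^{-j}$. By Green's formula, the integral of $|\mathsf F'|^2$ over the interior of the curve $|\Phi|=r$ equals
$$\pi\Big((n+1)r^{2n+2}-\sum_jj|b_j|^2r^{-2j}\Big).$$
Letting $r\downarrow1$ gives $\int_K|\mathsf F'|^2\le\pi(n+1)$. The monic polynomial $c^{n+1}\mathsf F'/(n+1)$ now yields the upper bound on $m_n$. The test polynomial $zP_n$ gives $m_{n+1}\le R_0^2m_n$.

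Since $\Gamma$ is smooth, $\overline\Omega$ is a union of closed balls of one radius $r$. Take such a ball, with centre over $z_1$. The powers $(z-z_1)^j$ are orthogonal on it, with squared norms at least $C^{-1}r^{2j}(j+1)^{-3/2}$. Expanding $P_n$ in these powers and using the Cauchy–Schwarz inequality, we get
$$\max_K|P_n|^2\le Cn^{5/2}m_n. \tag{5.8}$$
This gives the first estimate in (5.6). Bernstein's inequality on the projected discs gives the second.

The function $P_n/(c\Phi)^n$ equals $1$ at infinity. By the maximum principle it is bounded by $c^{-n}\max_K|P_n|$. Hence $\max_K|P_n|\ge c^n$, and (5.8) gives the lower bound on $m_n$.

A zero outside the disc $|z|\le R_0$ could be moved to the nearest point of that disc, which would decrease the norm of $P_n$ (Fejér's argument). So there is no such zero. Therefore $\log(P_n/(c\Phi)^n)$ is holomorphic in $|z|>R_0$, vanishes at infinity, and has real part at most $\ln(Cn)$. By Carathéodory's inequality, its coefficient of $z^{-j}$ has modulus at most $2R_0^j\ln(Cn)$. By (5.4), this coefficient is $-j^{-1}\big(\sum_iz_{n,i}^j-n\int z^jd\omega\big)$. ∎

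From (3.2), (5.5) and Stirling's formula we obtain
$$\sigma_{n+1}/\sigma_n=O(1/n),\qquad \ln\sigma_n=-n\ln\frac n{e\rho}+O(\ln n). \tag{5.9}$$

### 5.4. Eigenvalue asymptotics for $M$

**Proposition 5.5.** *We have $s_{n+q+1}(\iota)^2\sim2\sigma_n$. If $J$ is injective, then $\mu_{n+q+1}\sim2\sigma_n$.*

*Proof.* The second statement follows from the first, by Proposition 2.2 and Lemma 5.2. To prove the first, we pass to an orthogonal basis of $\mathcal X$. We shall show that the change of basis is a compact perturbation of an explicit Toeplitz matrix, and that such a matrix does not affect the asymptotics.

*Step 1: the basis.* Put $F_k=(z-z_0)^k$ for $k\le q$. For $k=n+q+1$ put
$$F_k(z)=\frac{k!}{n!\,q!}\int_{z_0}^z(z-z')^qP_n(z')\,dz' .$$
These polynomials are monic and mutually orthogonal for (2.2). Define
$$Ue_k=(\beta^{k+1}/\pi k!)^{1/2}F_k,\qquad \delta_k=\|Ue_k\|_{\mathcal X}.$$
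Since $F_k^{(q+1)}=(k!/n!)P_n$, we have $\delta_{n+q+1}^2=2\sigma_n$.

*Step 2: the matrix of $U$.* Write $P_n=\sum_ja_{n,j}z^{n-j}$ and $c_2=\int z^2d\omega$. By (3.1) and (5.7),
$$\sum_ja_{n,j}n^{-j/2}t^j=\prod_i\Big(1-\frac{tz_{n,i}}{\sqrt n}\Big)\longrightarrow e^{-c_2t^2/2} \tag{5.10}$$
locally uniformly in $t\in\mathbb C$. Cauchy's estimates give $|a_{n,j}|n^{-j/2}\le C_rr^{-j}$ for every $r>0$.

The matrix of $U$ in the basis $(e_k)$ is upper triangular. For $k=n+q+1$, $n\ge1$ and $0\le j\le n$,
$$U_{k-j,k}=a_{n,j}\,n^{-j/2}\beta^{j/2}\cdot\prod_{i=1}^{q+1}\frac{n+i}{n-j+i}\cdot\Big(\frac{n^j(k-j)!}{k!}\Big)^{1/2}.$$
For fixed $j$, the last two factors tend to $1$. They are bounded by $(1+j)^{q+1}$ and $e^{j/2}$ respectively, since $k!/(k-j)!\ge(k/e)^j$. The entries in rows $0,\dots,q$ are $O(C^k/\sqrt{k!})$, because $|F_k|\le C^k$ on the unit disc.

Thus $|U_{k-j,k}|\le C2^{-j}$ for all $j\le k$. By (5.10), $U_{k-j,k}$ tends, as $k\to\infty$, to the $j$th Taylor coefficient of $e^{at^2}$, where $a=-\beta c_2/2$. Let $S$ be the shift $e_k\mapsto e_{k+1}$. Summing over the diagonals, we conclude that $U$ is bounded in $\mathcal F$ and
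$$U-\exp(aS^{*2})\ \text{ is compact}. \tag{5.11}$$
So $U$ is Fredholm of index zero. Its range contains all polynomials, and hence $U$ is invertible.

*Step 3: singular values.* Put $G=U\exp(-\bar aS^2)$, which is invertible. Modulo compact operators, $S$ and $S^*$ commute. So by (5.11), $G$ is a compact perturbation of the unitary operator $\exp(aS^{*2}-\bar aS^2)$. Lemma 5.2, applied to the adjoints, gives $s_k(\iota G)\sim s_k(\iota)$.

By Step 1, $|\iota U|=D:=\operatorname{diag}(\delta_k)$. We have $DS=\widetilde SD$, where $\widetilde Se_k=(\delta_{k+1}/\delta_k)e_{k+1}$. The operator $\widetilde S$ is compact by (5.9). A second use of Lemma 5.2 gives
$$s_k(\iota G)=s_k\big(D\exp(-\bar aS^2)\big)=s_k\big(\exp(-\bar a\widetilde S^2)D\big)\sim s_k(D).$$
Finally $s_k(D)=\delta_k$ for large $k$, because the $\delta_k$ are positive and eventually decrease to zero. ∎

### 5.5. Proof of Theorem 3.1

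The first relation in (5.9) shows that $\sum_n\min(\sigma_n/s,\,s/\sigma_n)$ is bounded for $s>0$. Hence, uniformly in $s>0$,
$$\mathcal N(s/2)-\mathcal N(2s)=O(1),\qquad \mathcal A(s)=\tfrac12\mathcal N(s)+O(1),\qquad s\mathcal A'(s)=O(1). \tag{5.12}$$

By Proposition 2.2, $\operatorname{Ker}J$ has finite dimension. Adding the projection onto it to $J^*J$ changes $\iota^*J^*J\iota$ by an operator of finite rank. So Lemma 5.2, Proposition 5.5 and (5.12) give, for every $b$,
$$n_+(2s;M)=\mathcal N(s)+O(1)\quad\text{uniformly in }s>0 .$$
Replace $s$ by $r\sqrt\lambda/t$ and integrate over $t>0$ against $d\mathsf m$. This gives $\Xi(r,-i\sqrt\lambda)=\mathcal A(r\sqrt\lambda)+O(1)$.

The derivative of $x\ln(x/e\rho)$ is $\ln(x/\rho)$. The error $O(\ln n)$ in (5.9) therefore amounts to a bounded shift of $n$, and
$$\mathcal N(r\sqrt\lambda)=N(\lambda)+O(1)$$
for each fixed $r>0$. The theorem now follows from Proposition 5.3, (5.1) and (5.12). ∎

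### 5.6. Proof of Theorem 3.2

(i) By Proposition 5.5, $\mu_{n+q+1}/(2\sigma_n)\to1$. Each fixed term of the series in (5.1) contributes $1/2+o(1)$. Using the last estimate in (5.12), we get
$$\limsup_{\lambda\downarrow0}\Big|\Xi(r,-i\sqrt\lambda)-\mathcal A(\sqrt\lambda)-\frac{q+1}2\Big|\le C|\ln r| .$$
Proposition 5.3 with $\eta\to0$ now gives (3.3). It gives (3.4) directly.

For each $\varepsilon\in(0,1)$ and small $s$, the number $n_+(2s;M)-(q+1)$ lies between $\mathcal N((1+\varepsilon)s)$ and $\mathcal N((1-\varepsilon)s)$. With Proposition 5.3, this gives (3.5).

If $q=0$, then $\operatorname{Im}R(0)=0$ by Subsection 4.1, so $\theta_-\in\mathbb Z_+$. The equality $\theta_+=0$ was proved in Subsection 4.3.

(ii) Rotations act unitarily in $Y$ and commute with $M$ and $R(\kappa)$. The kernel of $I\pm QR(0)Q$ is finite-dimensional and invariant, so it lies in a sum $Y^0$ of finitely many angular momentum subspaces. The integral (2.4) splits into contributions from $Y^0$ and $Y^1=(Y^0)^\perp$.

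The vector $Je_k$ has angular momentum $k-q$. So the positive eigenvalues of $M$ are the non-zero numbers among $\|Je_k\|^2$. The monomials are orthogonal for the equivalent norm $(\sum_{j\le q+1}\|F^{(j)}\|^2_{L^2(\Omega)})^{1/2}$, and hence $e_k/\|e_k\|_{\mathcal X}\to0$ weakly. Since $P_n=z^n$, Proposition 2.2 and (2.2) give $\|Je_{n+q+1}\|^2\sim2\sigma_n$.

On $Y^1$, the operator $I\pm QR(0)Q$ is invertible, and only finitely many of these eigenvalues are missing. The proofs of Proposition 5.3 and of part (i) therefore apply to the contribution of $Y^1$, with changed constants.

On $Y^0$, the ranks of $M$ and $\operatorname{Im}R(\kappa)$ are bounded along the rays, by the kernels in Subsection 4.1. So the integrand is bounded uniformly in $t$ and small $\kappa$. Fix $t$ and a ray, and put $\tau=|\kappa|^{1/2}$. The integrand is the number of negative eigenvalues of $I\pm(M/2\kappa+R(\kappa))_t$.

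Multiplying this operator on both sides by $Q+\tau(I-Q)$ preserves that number. The result is a self-adjoint family, of the form identity plus compact, which is analytic at $\tau=0$. By Rellich's theorem [Ka, Chapter VII], its eigenvalues near zero are analytic in $\tau$. So the number of negative eigenvalues is constant for small $\tau>0$. By bounded convergence, the contribution of $Y^0$ has a limit along each ray. ∎

## Appendix

### A.1. A fundamental solution

The following lemma is an instance of Hadamard's construction.

**Lemma A.1.** *Every distributional solution of (4.3) has the form $a(x)/(4\pi|x|)+\tilde a(x)$, where $a,\tilde a$ are real-analytic on $\mathbb R^3$ and $a(0)=1$.*

*Proof.* We seek $a=\sum a_m$, with $a_m$ a homogeneous polynomial of even degree $m$. We take $a_0=1$, $a_{-2}=0$, and require
$$\Delta\frac{a_{m+2}}{|x|}=\frac{\frac14|z|^2a_{m-2}-(2q+1)a_m}{|x|}.$$
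If $\mathsf y$ is a spherical harmonic of even degree $l\le m$, then
$$\Delta(|x|^{m+1}\mathsf y)=\big((m+1)(m+2)-l(l+1)\big)|x|^{m-1}\mathsf y ,$$
and the factor is at least $2(m+1)$. So the recursion is solvable, with
$$\|a_{m+2}\|\le\frac C{m+1}(\|a_m\|+\|a_{m-2}\|)\quad\text{in }L^2(\mathbb S^2).$$
Hence $\|a_m\|^{1/m}\to0$, the function $a$ is entire, and $a/(4\pi|x|)$ solves (4.3). The difference of two solutions is real-analytic by elliptic regularity. ∎

### A.2. Proof of Proposition 3.3

By the Kellogg–Warschawski theorem, $\Psi$ extends to a smooth diffeomorphism defined on $\{|w|>r_0\}$ for some $r_0<1$. We still call its inverse $\Phi$. The functions $\bar\partial\Psi$ and $\bar\partial\Phi$ vanish to infinite order on $|w|=1$ and on $\partial K$, respectively.

In the coordinates $z=\Psi(e^{-t+i\vartheta})$ we have, uniformly as $t\downarrow0$,
$$\ell(z)e^{-\beta|z|^2}dx_1dx_2=(1+o(1))\,t^\alpha v(\vartheta)\,dt\,d\vartheta,\qquad v=(h\circ\Psi)\,e^{-\beta|\Psi|^2}|\Psi'|^{2+\alpha}\Big|_{w=e^{i\vartheta}} .$$
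The map $\Psi$ carries $d\vartheta/2\pi$ to $\omega$, and $\ln|\Psi'|$ has mean $\ln c$. So the geometric mean of $v$ is
$$\bar v=c^{2+\alpha}\exp\int(\ln h-\beta|z|^2)\,d\omega .$$

Fix $\varepsilon>0$ and approximate $\ln(v/\bar v)$ uniformly by a real trigonometric polynomial of mean zero. This gives a function $g$, the exponential of a polynomial in $1/w$, with
$$g(\infty)=1,\qquad e^{-\varepsilon}\le v|g|^2/\bar v\le e^\varepsilon\quad\text{on }|w|=1 .$$

*Upper bound.* Let $\chi$ be a smooth function supported in $\{|w|>r_0\}$ and equal to $1$ near $\{|w|\ge1\}$. Put $\psi_n=(\chi gw^n)\circ\Phi$, extended by zero. Then $\bar\partial\psi_n$ is supported in $K$ and is $O(ne^{-nt}t^m)$ for every $m$. It is thus uniformly $O(n^{-\infty})$.

The function $\psi_n-\frac1{\pi z}*\bar\partial\psi_n$ is entire and behaves like $(z/c)^n$ at infinity. So it is $c^{-n}$ times a monic polynomial of degree $n$, and it differs from $\psi_n$ by $O(n^{-\infty})$. Hence
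$$m_nc^{-2n}\le(e^\varepsilon+o(1))\,2\pi\bar v\int_0^\infty t^\alpha e^{-2nt}dt .$$

*Lower bound.* The function $u_n(w)=P_n(\Psi(w))/(c^nw^ng(w))$ is holomorphic in $|w|>1$ and equals $1$ at infinity. Fix $L>0$. By (5.6), $\bar\partial u_n=O(n^{-\infty})$ on $e^{-L/n}\le|w|\le1$.

By Stokes' formula, the mean of $u_n$ over each circle $|w|=e^{-t}$, $0\le t\le L/n$, is $1+o(1)$ uniformly. The mean of $|u_n|^2$ is then at least $1+o(1)$, and
$$m_nc^{-2n}\ge(e^{-\varepsilon}+o(1))\,2\pi\bar v\int_0^{L/n}t^\alpha e^{-2nt}dt .$$

Letting $L\to\infty$ and $\varepsilon\to0$ gives $m_n\sim2\pi\,\alpha!\,\bar v\,(2n)^{-\alpha-1}c^{2n}$. With (3.2), this is (3.6). ∎

### A.3. Proof of Corollary 3.4

The set $K$ is convex with smooth boundary. Use as coordinates the arc length $s$ on $\partial K$, the inner distance $d$ to $\partial K$, and $x_3$. Near the curve lying over $\partial K$, the surface $\Gamma$ is a graph
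$$d=\frac{(x_3-x_3(s))^2}{2r_B(s)}+O(|x_3-x_3(s)|^3).$$
So Proposition 3.3 applies with $\alpha=1/2$ and $h=2\sqrt{2r_B}$, which gives (3.7).

For $q=0$, the number of eigenvalues of $H_-$ below $b-\lambda$ is $-\xi_-(b-\lambda)$ for almost every $\lambda$. Since $\sigma_{n+1}/\sigma_n\to0$ and $\eta$ is arbitrary, (3.5) gives $b-E_{n+1+k_0}\sim\sigma_n^2$ for some integer $k_0$. With $k=n+1$ this is (3.8). The admissible values of $b$ are supplied by Proposition 2.3 and Theorem 3.2(ii). ∎

## References

[BBM] B. Benhellal, V. Bruneau, P. Miranda, *The Landau–Dirac operator with shell interactions: self-adjointness and clustering*, arXiv:2608.20665.

[BBR] J.-F. Bony, V. Bruneau, G. Raikov, *Counting function of characteristic values and magnetic resonances*, Comm. Partial Differential Equations 39 (2014); arXiv:1109.3985.

[BR] V. Bruneau, G. Raikov, *Threshold singularities of the spectral shift function for geometric perturbations of magnetic Hamiltonians*, Ann. Henri Poincaré 21 (2020); arXiv:1910.01006, whose numbering we follow.

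[BS] V. Bruneau, D. Sambou, *Counting function of magnetic resonances for exterior problems*, Ann. Henri Poincaré 17 (2016); arXiv:1505.06026.

[FP] N. Filonov, A. Pushnitski, *Spectral asymptotics of Pauli operators and orthogonal polynomials in complex domains*, Comm. Math. Phys. 264 (2006); arXiv:math/0504044.

[FR] C. Fernández, G. Raikov, *On the singularities of the magnetic spectral shift function at the Landau levels*, Ann. Henri Poincaré 5 (2004).

[GK] I. C. Gohberg, M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, AMS, 1969.

[GKP] M. Goffeng, A. Kachmar, M. Persson Sundqvist, *Clusters of eigenvalues for the magnetic Laplacian with Robin condition*, J. Math. Phys. 57 (2016).

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[Mc] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

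[Pa] O. G. Parfenov, *Asymptotics of singular numbers of imbedding operators for certain classes of analytic functions*, Math. USSR-Sb. 43 (1982), 563–571.

[PR] A. Pushnitski, G. Rozenblum, *Eigenvalue clusters of the Landau Hamiltonian in the exterior of a compact domain*, Doc. Math. 12 (2007); arXiv:0707.4297.

[Pu] A. Pushnitski, *Representation for the spectral shift function for perturbations of a definite sign*, Algebra i Analiz 9 (1997).

[Su] P. K. Suetin, *Polynomials orthogonal over a region and Bieberbach polynomials*, Proc. Steklov Inst. Math. 100 (1971).

[Ta] M. E. Taylor, *Partial Differential Equations II*, Springer, 1996.
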